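\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
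\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title{Weak positivity for Hodge modules via vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Popa--Wu theorem on Kodaira--Spencer kernels of
Hodge modules, in an effective form, using Kodaira--Saito vanishing and a Koszul
complex.
\end{abstract}

\maketitle

\setlength{\parskip}{0.19\baselineskip}

\subsection{Introduction}

Consider a polarizable variation of Hodge structure on the complement $U$ of a
reduced divisor $D$ in a smooth complex projective variety $X$ of dimension
$n\ge 1$. Suppose for the moment that $D$ has simple normal crossings and that
the local monodromies are unipotent. The smallest Hodge bundle then extends to a
nef bundle on $X$, by work of Griffiths, Fujita \cite{Fujita} and Kawamata
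\cite{Kawamata}. More generally, Zuo \cite{Zuo} and Brunebarbe \cite{Bru18}
showed that every subbundle killed by the logarithmic Kodaira--Spencer map has
nef dual.

Popa and Wu \cite{PW} found a version of this result that needs no hypothesis on
$D$ and no unipotency. It is one of the ingredients in the work of Popa and
Schnell \cite{PS} on Viehweg's hyperbolicity conjecture. To state it, let $M$ be
a Hodge module on $X$ with filtered left $\Dmod_X$-module $(\cM,F_\bullet)$, and
put
\[
K_p(M):=\ker\big(\theta_p\colon \gr^F_p\cM\longrightarrow
\gr^F_{p+1}\cM\otimes\Omega^1_X\big),
\]
where $\theta_p$ comes from the action of vector fields.

\begin{introtheorem}[{\cite[Theorem A]{PW}}]\label{thm:WP}
Let $M$ be a polarizable pure Hodge module with strict support $X$. Then
$K_p(M)^\vee$ is weakly positive for every integer $p$.
\end{introtheorem}

Popa and Wu raise the question of connecting this statement with vanishing
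theorems. This note shows that Saito's vanishing theorem leads to a short proof,
and to a more precise result. Choose $D$ so that $M$ restricts to a variation of
Hodge structure $\bV$ on $U$, with filtered flat bundle $(\cV,F_\bullet)$. Let
$U_p\subseteq U$ be the dense Zariski open set on which $K_p(M)$ is a subbundle
of $\gr^F_p\cV$, meaning that the quotient is locally free.

\begin{introtheorem}\label{thm:eff}
Let $M$ be as in Theorem~\ref{thm:WP}, and let $L$ be a very ample line bundle
on $X$. For every $m\ge1$, the sheaf
\[
\widehat S^m\big(K_p(M)^\vee\big)\otimes\omega_X\otimes L^{n+1}
\]
is generated over $U_p$ by its global sections.
\end{introtheorem}

The proof has two steps. In Section~\ref{lifting} we regard a linear form on a
fiber of $\gr^F_p\cM$ as a morphism from the graded de Rham complex to a
skyscraper sheaf. By vanishing, this morphism lifts to $\omega_X\otimes L^{n+1}$
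in the derived category, and the lift restricts to a map of sheaves on $K_p(M)$.
In Section~\ref{tensor} we check that sections of the kernel can be multiplied,
so that the first step can be applied to $\bV^{\otimes m}$. Because
$\widehat S^m$ is reflexive, this is only needed in codimension one, where $D$
is smooth. The two steps are combined in Section~\ref{conclusion}.

For comparison, the proof in \cite{PW} starts from the theorem of Zuo and
Brunebarbe, which rests on the curvature and the asymptotics of the Hodge
metric. It continues with a birational modification, a Kawamata covering, and a
log resolution together with the decomposition theorem. The most direct
alternative I know of is due to Brunebarbe \cite{Bru17}. In the normal crossings
case, he uses curvature and growth estimates to extend the Hodge metric on the
kernel to a semi-negative singular metric, and then applies the analytic
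criterion of P\u{a}un and Takayama \cite{PT}; see also Fujino--Fujisawa
\cite{FF}. There are also approaches through semistable Higgs bundles in
positive characteristic, by Langer \cite{Langer} and, for smooth families, by
Brunebarbe \cite{Bru22}. The argument below uses none of these tools, and it
takes place entirely on $X$. Besides the foundations of Saito's theory, on which
the statement itself depends, it quotes two results of \cite{Saito}: the
vanishing theorem, and a local comparison with the logarithmic de Rham complex
that is also used in \cite{PW}.

The strategy of proving weak positivity by vanishing, regularity and tensor
powers goes back to Viehweg \cite{Viehweg} and Koll\'ar \cite{Kollar}. The
closest precedent is its use by Popa and Schnell for the lowest nonzero piece of
the Hodge filtration; see \cite[Theorem 1.4]{Schnell} and
\cite[Theorem 10.4]{Popa}. Arapura \cite{Arapura} used it for the smallest Hodge
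bundle of a logarithmic Higgs bundle, and Arapura--Hao--Li \cite{AHL} for a
direct summand whose complement contains the image of the Higgs field. In all of
these cases the sheaf in question is, up to a twist, a direct summand of the
graded de Rham complex, and so it satisfies a vanishing theorem of its own. The
observation added here is that one needs vanishing only for the complex.

\subsection{Background material}\label{background}
Here we fix conventions and state the results that will be quoted. Sheaves are
taken in the analytic topology; by GAGA this makes no difference for coherent
sheaves on $X$. The fiber of $\shF$ at a point $x$ is written $\shF(x)$, and is
also viewed as a skyscraper sheaf.

\noindent
{\bf Weak positivity.}
We write $\widehat S^m\shF$ for the double dual of $S^m\shF$. As for any
reflexive sheaf on $X$, its sections extend across Zariski closed subsets of
codimension at least two.

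\begin{definition}[\cite{Viehweg}]
A torsion-free coherent sheaf $\shF$ on $X$ is \emph{weakly positive} if there
is a dense Zariski open set $U'$ with the following property: given an ample
line bundle $H$ and an integer $\alpha>0$, the global sections of
$\widehat S^{\alpha\beta}\shF\otimes H^{\beta}$ generate it over $U'$ for some
integer $\beta>0$.
\end{definition}

\noindent
{\bf The graded de Rham complex and vanishing.}
Let $N$ be a graded-polarizable mixed Hodge module on $X$, with filtered left
$\Dmod_X$-module $(\cN,F_\bullet)$. For each integer $q$ there is an
$\shO_X$-linear complex of coherent sheaves
\[
C_q(N):=\big[\gr^F_q\cN\longrightarrow\gr^F_{q+1}\cN\otimes\Omega^1_X
\longrightarrow\cdots\longrightarrow\gr^F_{q+n}\cN\otimes\Omega^n_X\big].
\]
We place it in degrees $0,\dots,n$, so that $K_q(N)=\cH^0C_q(N)$.\footnote{With
the usual conventions, $C_q(N)=\gr^F_q\DR(\cN)[-n]$. All Hodge filtrations in
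this note are increasing.}

\begin{theorem}[{Kodaira--Saito vanishing, \cite[Proposition 2.33]{Saito}}]
\label{vanishing}
If $L$ is an ample line bundle on $X$, then
$\bH^i\big(X,C_q(N)\otimes L^{-1}\big)=0$ for all $i<n$ and all $q$.
\end{theorem}

For the constant variation this is Kodaira--Nakano vanishing. Saito's proof,
explained in detail in \cite{Popa}, is based on Artin vanishing and the
strictness of direct images. It does not appeal to any semipositivity theorem.

\noindent
{\bf Localization and the Deligne extension.}
Let $j\colon U\hookrightarrow X$ be the inclusion. Let $\bW$ be a polarizable
variation of Hodge structure on $U$ with quasi-unipotent local monodromies, and
let $(\cW,\nabla,F_\bullet)$ be its filtered flat bundle. The examples we need
are $\bV=M|_U$ and its tensor powers. By \cite[\S3.b]{Saito}, $\bW$ extends
uniquely to a polarizable pure Hodge module with strict support $X$. Localizing
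along $D$ gives a graded-polarizable mixed Hodge module on $X$
\cite[\S4.2]{Saito}, which we call $j_*\bW$. The pure extension maps to its
localization; in particular there is a morphism
\begin{equation}\label{adjunction}
M\longrightarrow j_*\bV
\end{equation}
which is the identity over $U$.

Now let $X^\circ\supseteq U$ be a Zariski open set in which $D$ has simple
normal crossings. On $X^\circ$ we have Deligne's extension
$\cW^{\ge0}\subseteq j_*\cW$. This is the locally free extension on which
$\nabla$ has logarithmic poles, with the eigenvalues of the residues in $[0,1)$
\cite[II.5]{Deligne}. We filter it by
\begin{equation}\label{filtration}
F_q\cW^{\ge0}:=\cW^{\ge0}\cap j_*F_q\cW .
\end{equation}

\begin{theorem}[{\cite[Proposition 3.11(ii)]{Saito}}]\label{comparison}
Over $X^\circ$, the inclusion of $\cW^{\ge0}$ in the $\Dmod$-module underlying
$j_*\bW$ induces, for every $q$, a quasi-isomorphism
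\[
\gr^F_{q+\bullet}\cW^{\ge0}\otimes\Omega^\bullet_{X^\circ}(\log D)
\longrightarrow C_q(j_*\bW)|_{X^\circ}.
\]
\end{theorem}

This is a local statement, and Theorems~\ref{thm:WP} and~\ref{thm:eff} use it
only where $D$ is smooth. In degree zero it gives an isomorphism, equal to the
identity over $U$,
\begin{equation}\label{logkernel}
K_q(j_*\bW)|_{X^\circ}\simeq\ker\big(\gr^F_q\cW^{\ge0}\longrightarrow
\gr^F_{q+1}\cW^{\ge0}\otimes\Omega^1_{X^\circ}(\log D)\big).
\end{equation}

\subsection{Lifting linear forms}\label{lifting}
From now on $L$ is a fixed very ample line bundle, and
\[
A:=\omega_X\otimes L^{n+1}.
\]
The next lemma contains no Hodge theory. Its proof is the Koszul argument
familiar from Castelnuovo--Mumford regularity \cite[\S1.8]{Lazarsfeld}, applied
to a complex.

\begin{lemma}\label{lem:lift}
Let $C=[C^0\to\cdots\to C^n]$ be an $\shO_X$-linear complex of coherent sheaves
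in degrees $0,\dots,n$, such that
\[
\bH^i(X,C\otimes L^{-k})=0\quad\text{for all $i<n$ and $k\ge1$.}
\]
Then for every point $x\in X$ and every linear map
$\lambda\colon C^0(x)\to A(x)$, there is a morphism $\varphi\colon\cH^0C\to A$
whose fiber at $x$ is the composition
\[
(\cH^0C)(x)\longrightarrow C^0(x)\overset{\lambda}{\longrightarrow}A(x).
\]
\end{lemma}

\begin{proof}
All $\Hom$ and $\Ext$ groups are taken in $D^b_{\rm coh}(X)$. Since $L$ is very
ample, $n$ general members of $|L|$ through $x$ intersect in a finite scheme
$Z$, which is reduced at $x$. Their Koszul complex is a resolution
\[
0\to P_n\to\cdots\to P_1\to A\to A|_Z\to0,\qquad
P_i=\big(\omega_X\otimes L^{n+1-i}\big)^{\oplus\binom ni}.
\]
By Serre duality and the hypothesis,
\[
\Ext^i(C,\omega_X\otimes L^k)\simeq\bH^{n-i}(X,C\otimes L^{-k})^*=0
\quad\text{for } i,k\ge1,
\]
so $\Ext^i(C,P_i)=0$ for $1\le i\le n$. Let $B_i$ be the image of $P_i$ under
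the differential, and $B_{n+1}=0$. The sequences
$0\to B_{i+1}\to P_i\to B_i\to0$ give
\[
\Ext^1(C,B_1)\hookrightarrow\Ext^2(C,B_2)\hookrightarrow\cdots
\hookrightarrow\Ext^{n+1}(C,B_{n+1})=0.
\]
Hence $\Hom(C,A)\to\Hom(C,A|_Z)$ is surjective. So is
$\Hom(C,A)\to\Hom(C,A(x))$, because $A(x)$ is a direct summand of $A|_Z$.

As $C$ has no terms in negative degrees, the map
$C^0\to C^0(x)\overset{\lambda}{\to}A(x)$ defines a morphism of complexes
$C\to A(x)$. Lift it to an element of $\Hom(C,A)$, and let $\varphi$ be the
induced map on $\cH^0$.
\end{proof}

\subsection{Tensor powers in codimension one}\label{tensor}
Let $M$ and $\bV$ be as in the Introduction, and take
$X^\circ=X\smallsetminus\Sing D$, whose complement has codimension at least two.
Fix $m\ge1$ and put $\bW=\bV^{\otimes m}$. By the definition of the Hodge
filtration on a tensor product, over $U$ we have the inclusion of a direct
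summand
\begin{equation}\label{summand}
(\gr^F_p\cV)^{\otimes m}\hookrightarrow\gr^F_{mp}\cW
=\bigoplus_{p_1+\dots+p_m=mp}
\gr^F_{p_1}\cV\otimes\cdots\otimes\gr^F_{p_m}\cV.
\end{equation}

\begin{lemma}\label{lem:product}
There is a morphism
\[
\mu\colon K_p(M)^{\otimes m}|_{X^\circ}\longrightarrow
K_{mp}(j_*\bW)|_{X^\circ}
\]
whose restriction to $U$ is induced by \eqref{summand}.
\end{lemma}

\begin{proof}
We first check that $(\cV^{\ge0})^{\otimes m}\subseteq\cW^{\ge0}$ inside
$j_*\cW$. Near a point of $D\cap X^\circ$, let $t$ be a coordinate defining $D$.
Write the Jordan decomposition of the monodromy of $\cV$ as $T_se^{-2\pi iR}$,
with $R$ nilpotent. By Deligne's construction, $\cV^{\ge0}$ is generated by the
single-valued sections
\[
t^{a+R}v:=e^{(a+R)\log t}\,v,
\]
where $a\in[0,1)$ and $v$ is a multivalued flat section with
$T_sv=e^{-2\pi ia}v$. The same description applies to $\cW^{\ge0}$, with the
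operators $T_s^{\otimes m}$ and
$R'=\sum 1\otimes\cdots\otimes R\otimes\cdots\otimes1$. Given $m$ generators of
$\cV^{\ge0}$, write $a_1+\dots+a_m=k+b$ with $k\ge0$ an integer and $b\in[0,1)$.
Then
\[
t^{a_1+R}v_1\otimes\cdots\otimes t^{a_m+R}v_m
=t^k\cdot t^{b+R'}(v_1\otimes\cdots\otimes v_m)
\]
is indeed a section of $\cW^{\ge0}$.

By \eqref{filtration}, it follows that
$F_{p_1}\cV^{\ge0}\otimes\cdots\otimes F_{p_m}\cV^{\ge0}$ maps into
$F_{p_1+\dots+p_m}\cW^{\ge0}$. Thus \eqref{summand} extends to a morphism
$(\gr^F_p\cV^{\ge0})^{\otimes m}\to\gr^F_{mp}\cW^{\ge0}$. Suppose that
$s_1,\dots,s_m$ are local sections of $F_p\cV^{\ge0}$ with
$\nabla s_i\in F_p\cV^{\ge0}\otimes\Omega^1_{X^\circ}(\log D)$. The Leibniz rule
gives
\[
\nabla(s_1\otimes\cdots\otimes s_m)\in
F_{mp}\cW^{\ge0}\otimes\Omega^1_{X^\circ}(\log D).
\]
In view of \eqref{logkernel} for $\bV$ and for $\bW$, we obtain a morphism
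$K_p(j_*\bV)^{\otimes m}\to K_{mp}(j_*\bW)$ over $X^\circ$. To get $\mu$,
compose it with the $m$-th tensor power of the map $K_p(M)\to K_p(j_*\bV)$
induced by \eqref{adjunction}.\footnote{The passage from $K_p(M)$ to the
logarithmic kernel by means of \eqref{adjunction} and \eqref{logkernel} is taken
from \cite[\S4]{PW}, where it is credited to Schnell and to the referee.}
\end{proof}

\subsection{Proof of the main theorem}\label{conclusion}
We keep the notation of the last two sections, and abbreviate $K=K_p(M)$.

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
By Theorem~\ref{vanishing}, the complex $C=C_{mp}(j_*\bW)$ satisfies the
hypothesis of Lemma~\ref{lem:lift}. Fix $x\in U_p$ and an arbitrary linear map
$\ell\colon K(x)^{\otimes m}\to A(x)$. Near $x$, the sheaf $K$ is a subbundle of
$\gr^F_p\cV$. By \eqref{summand}, the composition
\[
K(x)^{\otimes m}\overset{\mu}{\longrightarrow}(\cH^0C)(x)\longrightarrow
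C^0(x)=(\gr^F_{mp}\cW)(x)
\]
is therefore injective, and we can extend $\ell$ to a linear map
$\lambda\colon C^0(x)\to A(x)$. Lemma~\ref{lem:lift} then provides
$\varphi\colon\cH^0C\to A$ such that
\[
\varphi\circ\mu\colon K^{\otimes m}|_{X^\circ}\longrightarrow A|_{X^\circ}
\]
has fiber $\ell$ at $x$.

Let $X'\subseteq X^\circ$ be the open set on which $\shE=K/{\rm torsion}$ is
locally free. It contains $U_p$, and its complement in $X$ has codimension at
least two. Since $A$ is torsion-free, $\varphi\circ\mu$ factors through
$\shE^{\otimes m}$. As $\shE^\vee=K^\vee$, it defines a section of
$(K^\vee)^{\otimes m}\otimes A$ over $X'$, with the prescribed value $\ell$ at
$x$. So the sections over $X'$ generate this bundle at $x$, and the same holds
for its quotient $S^m(K^\vee)\otimes A$. Finally, every section of this quotient
over $X'$ extends to a global section of the reflexive sheaf
$\widehat S^m(K^\vee)\otimes A$.
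\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
Given an ample line bundle $H$ and $\alpha>0$, choose $\beta>0$ such that
$H^\beta\otimes A^{-1}$ is globally generated. By Theorem~\ref{thm:eff} with
$m=\alpha\beta$, the sheaf
\[
\widehat S^{\alpha\beta}(K^\vee)\otimes H^\beta\simeq
\big(\widehat S^{\alpha\beta}(K^\vee)\otimes A\big)\otimes
\big(H^\beta\otimes A^{-1}\big)
\]
is generated by global sections over $U_p$, and $U_p$ depends neither on $H$ nor
on $\alpha$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:lift} also recovers the theorem of Zuo and Brunebarbe from which
\cite{PW} starts. Suppose that $D$ has simple normal crossings and that the
local monodromies of $\bV$ are unipotent. The $F_p\cV^{\ge0}$ are subbundles by
the nilpotent orbit theorem \cite{Schmid}, so
$\cW^{\ge0}=(\cV^{\ge0})^{\otimes m}$ as filtered bundles on $X$. Hence, if
$\shF\subseteq\gr^F_p\cV^{\ge0}$ is a subbundle killed by the Kodaira--Spencer
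map, the same is true of $\shF^{\otimes m}\subseteq\gr^F_{mp}\cW^{\ge0}$. By
Theorems~\ref{vanishing} and~\ref{comparison}, the lemma applies to the complex
$\gr^F_{mp+\bullet}\cW^{\ge0}\otimes\Omega^\bullet_X(\log D)$, at every point of
$X$. It shows that $(\shF^\vee)^{\otimes m}\otimes A$ is globally generated for
all $m$. If $f$ is a morphism from a smooth projective curve to $X$, any line
bundle quotient $Q$ of $f^*\shF^\vee$ then satisfies $m\deg Q+\deg f^*A\ge0$ for
all $m$. Thus $\deg Q\ge0$, and $\shF^\vee$ is nef.
\end{remark}

\end{document}
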